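\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Conserved Tachyon Field and Incomplete Domain-Wall Annihilation in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact laws for the subspatial dynamics of domain-wall annihilation in two-component Bose-Einstein condensates, with no ansatz and for any wall separation.
The tachyon field is locally conserved, and its potential has degenerate minima for every phase difference $\Delta\Theta$.
Below an explicit threshold energy, we prove that the annihilation never completes and that a fixed fraction of the plane stays within a distance $\propto t$ of a defect.
Every least-energy wall pair with $2\le\Delta\Theta\le2\pi-2$ lies below the threshold, and no wider window has this property.
In the ordered stage at $\Delta\Theta=\pi$, the kink density decays no faster than $1/t$, and the total kink length stays at least of the order of the system size.
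\end{abstract}

\maketitle

An object and its anti-object are expected to disappear when they meet. For the extended objects of string theory, called branes, the disappearance is driven by an unstable field, the {\it tachyon}, which lives on the branes and rolls from a maximum of its potential to a minimum \cite{Sen}. If distant regions choose different minima, defects of lower dimension are left between them. Cosmic strings may have been created in this way \cite{Sarangi}. How many defects survive, and for how long, depends on the late nonlinear stage, which is hard to follow in string theory.

Superfluids offer a setting in which the equations for this stage are known. A soliton plane has been seen to break into vortex rings in a Bose-Einstein condensate (BEC) \cite{Anderson}, and annihilating phase boundaries have been reported to leave defects in superfluid $^3$He \cite{Bradley}.

Takeuchi {\it et al.} \cite{Takeuchi2012} described the annihilation of two domain walls in a binary BEC as $Z_2$ symmetry breaking in the plane of the walls, with vortices as kinks. Their tachyon potential came from a variational ansatz for small wall separation, and their evidence for phase ordering was numerical. They interpreted the phase difference $\Delta\Theta$ across the pair as a magnetic field, and the observed growth law $t^{1/2}$ as that of a nonconserved order parameter \cite{Takeuchi2012,Review,Bray}. Related work treats the instability of the planar state \cite{Takeuchi2011,Kevrekidis}, vorton formation \cite{Nitta}, and the existence of traveling solitons and stationary vortex states \cite{Lopez,Aftalion}. To our knowledge, no bound on the late stage has been derived from the equations of motion.

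In this Letter, we obtain such bounds for the full three-dimensional dynamics, at all times and all wall separations. They confirm the two-dimensional double-well picture but change its kinetics. The order parameter is {\it conserved}, and $\Delta\Theta$ constrains its composition instead of acting as a field. We combine three known ideas: the relation between the momentum of a vortex loop and its projected area \cite{Saffman}, Landau's critical velocity \cite{Landau} in the form of a pointwise inequality \cite{BGS}, and the interpolation method of Kohn and Otto for dissipative coarsening \cite{KO}. All derivations are in the Supplemental Material.

We use the model of Ref.~\cite{Takeuchi2012}, with equal masses, $g_{11}=g_{22}=g$, and any $\gamma=g_{12}/g>1$. In units $\hbar=m=g=\mu_1=1$, the Gross-Pitaevskii equations are
\begin{eqnarray}
&&i\partial_t\Psi_j=-\tfrac12\nabla^2\Psi_j+\frac{\partial U}{\partial n_j}\Psi_j,
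\label{GP}\\
&&U=\tfrac12(n-1)^2+(\gamma-1)n_1n_2,
\nonumber
\end{eqnarray}
with $n_j=|\Psi_j|^2$ and $n=n_1+n_2$. We have set $\mu_2=\mu_1$, since $\mu_2$ only rotates the phase of $\Psi_2$. The system has period $L$ in $x$ and $y$ and is unbounded in $z$, with $\Psi_1\to e^{\pm i\Delta\Theta/2}$ and $\Psi_2\to0$ as $z\to\pm\infty$.

Let $e$ and $\rho$ be the integrals over $z$ of the energy density ${\cal E}=\frac12\sum_j|\nabla\Psi_j|^2+U$ and of $n_2$. Brackets denote the average over $x$ and $y$. The energy per area $H=\langle e\rangle$ and the filling $N=\langle\rho\rangle$ are conserved.

A {\it brane pair} is a planar state in which $\Psi_1$ vanishes at $z=0$ and has a constant phase on either side, while $\Psi_2$ is real. A {\it least-energy} pair minimizes $H$ at given $N$. The range $0\le N<\infty$ covers all separations, from the dark soliton to a thick film of $\Psi_2$. The initial state is a pair with weak but otherwise arbitrary noise.

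We define the tachyon field as the projected momentum,
\begin{equation}
T(x,y,t)=\int j_z\,dz,\qquad {\bm j}=\sum_j{\rm Im}\,\Psi_j^*\nabla\Psi_j .
\label{T}
\end{equation}
It vanishes for every brane pair. On the ansatz of Ref.~\cite{Takeuchi2012} with $\Delta\Theta=\pi$, it is $8/3$ times the variational tachyon field, up to the orientation of $z$. Unlike that field, it is defined for every state, and it obeys the exact equation
\begin{equation}
\partial_tT+\nabla_\parallel\cdot{\bm J}=0,\qquad |{\bm J}|\le e,
\label{cont}
\end{equation}
where ${\bm J}=\sum_j\int{\rm Re}(\nabla_\parallel\Psi_j^*\,\partial_z\Psi_j)\,dz$ is the projected shear stress. The accumulated stress therefore satisfies
\begin{equation}
Q(t)\equiv\int_0^t\langle|{\bm J}|\rangle\,dt'\le Ht .
\label{Q}
\end{equation}

The tachyon potential also needs no ansatz. For $\nu=\mu_2/\mu_1\le1$, let $V(T)$ be the infimum of $e+(1-\nu)\rho$ over all planar profiles with momentum $T$. We find that $V$ is $2\pi$-periodic, vanishes exactly on the set $\Delta\Theta+2\pi\mathbb{Z}$, and is symmetric and concave between consecutive zeros. For $\Delta\Theta=\pi$, it has a maximum at $T=0$ between two vacua $T=\pm\pi$, with no metastable well at any $\nu$. Changing $\Delta\Theta$ translates this potential without tilting it. The distance from the initial state to the nearest vacuum is
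\begin{equation}
\theta_*=\min_{k\in\mathbb{Z}}|\Delta\Theta+2\pi k| .
\end{equation}

To describe the relics, fix a density $\eta<1$. The {\it shadow} is the set of points $(x,y)$ above which $n_1\le\eta$ for some $z$. It is the projection of all defects: vortex cores, remaining pieces of the film, and rarefactions below $\eta$. Outside the shadow the branes have annihilated. There the total phase change $\Theta=\int\partial_z\arg\Psi_1\,dz$ is locally constant and belongs to $\Delta\Theta+2\pi\mathbb{Z}$.

Because $T$ is conserved, a region can annihilate in only two ways. It can pass a momentum of at least $\theta_*$ per area to its neighbors, or it can emit that momentum as sound and free $\Psi_2$ atoms. The energy needed for emission is
\begin{equation}
E_{\rm L}=(\gamma-1)N+
\begin{cases}
\theta_*^2/2N, & \theta_*<N,\\
\theta_*-N/2, & \theta_*\ge N.
\end{cases}
\label{EL}
\end{equation}

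Our first main result is that $E_{\rm L}$ is the threshold for complete annihilation. {\it If $H<E_{\rm L}$ and the noise is weak enough, there are constants $\eta<1$, $f_0>0$, and $v$, independent of $L$, such that at every $t>0$ at least a fraction $f_0$ of the plane lies within the distance $vt$ of the shadow.} In particular, the shadow is never empty. Conversely, if $H>E_{\rm L}$, there are states with the same conserved quantities in which $n_1$ is arbitrarily close to $1$ everywhere. No better criterion can follow from these conserved quantities alone.

The threshold is high enough to matter. {\it For every $\gamma>1$ and every $N$, a least-energy pair has $H<E_{\rm L}$ if}
\begin{equation}
2\le\Delta\Theta\le2\pi-2 .
\label{window}
\end{equation}
The constant $2$ is optimal, since for any $\theta_*<2$ there are $\gamma$ and $N$ at which every pair exceeds the threshold. As an example, take the parameters $\gamma=2$ and $\Delta\Theta=\pi$ of Ref.~\cite{Takeuchi2012}, with $\eta=3/4$. For any separation, at least a quarter of the plane stays within $1.7\,t$ of the shadow.

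We next turn to the `magnetization' used in the simulations of Ref.~\cite{Takeuchi2012}, the integral of the velocity $j_z/n$. We regularize it at low density,
\begin{equation}
\phi(x,y,t)=\int\frac{j_z}{\max(n,3/4)}\,dz .
\label{phi}
\end{equation}
It equals $\Theta$ on lines where $\Psi_2$ is absent and $n\ge3/4$. At every point, $|\phi-T|\le2e/\sqrt3$. Hence, at all times,
\begin{equation}
|\langle\phi\rangle|\le M\equiv\frac{2H}{\sqrt3}+\epsilon ,
\label{M}
\end{equation}
where $\epsilon=\langle|T|\rangle_{t=0}$ measures the noise. With $\kappa=\sqrt{2(\gamma-1)}$, least-energy pairs satisfy
\begin{equation}
H\le\min\left(\frac83,\ \kappa+\frac2N\right),\qquad H\le\frac43\ \ (\gamma\le3).
\label{Hbounds}
\end{equation}
For weak noise this gives $M<3.08<\pi$ in general, and $M<1.54<\pi/2$ for $\gamma\le3$. At $\Delta\Theta=\pi$, the system can thus never approach either uniform vacuum $\phi=\pm\pi$. The symmetry breaks only locally.

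In the ordered stage, $\phi$ is close to a sharp domain pattern $\chi(x,y)$ with values in $\Delta\Theta+2\pi\mathbb{Z}$. For any such pattern, put $\delta=\langle|\phi-\chi|\rangle$. Its kink length per area, counted with multiplicity, is $l_{\rm 2D}=\langle|\nabla_\parallel\chi|\rangle/2\pi$. If $0<\Delta\Theta<2\pi$ and $\chi$ takes the two values $\Delta\Theta-2\pi$ and $\Delta\Theta$ on area fractions $p$ and $1-p$, Eq.~\eqref{M} becomes a lever rule,
\begin{equation}
\left|p-\frac{\Delta\Theta}{2\pi}\right|\le\frac{M+\delta}{2\pi}.
\label{lever}
\end{equation}
By Eq.~\eqref{Hbounds}, the radiative part of the error vanishes for weak segregation and thick films. The phase difference then fixes the composition, as the concentration does in a binary alloy.

Our second main result bounds the coarsening. {\it Whenever $D\equiv\theta_*-M-\delta$ is positive,}
\begin{equation}
l_{\rm 2D}(t)\ge\frac{3\pi D^2}{128\,Q(t)}\ge\frac{3\pi D^2}{128\,Ht},
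\qquad
l_{\rm 2D}(t)\ge\frac{\sqrt2D}{\pi L}.
\label{kink}
\end{equation}
For $\gamma=2$, $\Delta\Theta=\pi$, and small $\epsilon$ and $\delta$, this gives $l_{\rm 2D}\ge0.14/t$. The total kink length never falls below $0.72L$. At this coupling, $D$ remains positive for $\pi/2\le\Delta\Theta\le3\pi/2$ when $\epsilon$ and $\delta$ are small enough. A nonconserved ferromagnet in a field would instead lose its minority domains, and all its kinks with them.

Equation \eqref{kink} also bears on the growth exponent. Suppose that, from some time on, $D\ge D_0>0$ and $\langle|{\bm J}|\rangle\le Kl_{\rm 2D}$. The second hypothesis says that the stress is carried by the vortices, with $K$ of the order of their line tension. Then the time average of $l_{\rm 2D}$ over a long interval $t$ obeys
\begin{equation}
\overline{l}_{\rm 2D}\ge[1-o(1)]\sqrt{\frac{3\pi D_0^2}{64Kt}} .
\label{half}
\end{equation}
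The growth law $t^{1/2}$ found in Ref.~\cite{Takeuchi2012} is therefore the fastest one allowed for a conserved field transported by vortex stress. It is not evidence of a nonconserved order parameter. We have not proved the hypothesis on the stress, nor dynamic scaling itself. Without that hypothesis, our bound on the growth exponent is $1$.

In summary, the extra dimension is the only direction in which the branes can radiate their `magnetization', and a pair in the window \eqref{window} lacks the energy to complete this process. The argument requires free propagation along $z$. Friction, a trap, or the reflecting walls used in Ref.~\cite{Takeuchi2012} exchange momentum with the gas and can eventually remove the defects. A direct test is to vary $\Delta\Theta$ in a long box and to measure the domain fractions and the kink density before the sound reaches the ends.

\section*{SUPPLEMENTAL MATERIAL}

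\subsection*{Conservation laws}

We consider smooth solutions of Eq.~\eqref{GP}. Their deviation from a fixed profile with the given boundary values is square integrable, together with its derivatives, locally uniformly in time. All estimates are a priori bounds for such solutions. A pair with a corner at $z=0$ can be smoothed with an arbitrarily small change of the quantities used below, and we count this as part of the noise.

Equation \eqref{GP} gives the momentum balance
\[
\partial_tj_z+\nabla\cdot\sum_j{\rm Re}(\nabla\Psi_j^*\,\partial_z\Psi_j)
+\partial_z\left({\cal P}-\tfrac14\nabla^2n\right)=0,
\]
with ${\cal P}=n^2/2+(\gamma-1)n_1n_2$. The pressure ${\cal P}$ tends to $1/2$ at both ends of each line, so integration over $z$ yields Eq.~\eqref{cont}. The bound $|{\bm J}|\le e$ follows from $|\nabla_\parallel\Psi_j||\partial_z\Psi_j|\le\frac12|\nabla\Psi_j|^2$. Likewise,
\[
\partial_t\rho+\nabla_\parallel\cdot{\bm I}=0,\qquad
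{\bm I}=\int{\rm Im}\,\Psi_2^*\nabla_\parallel\Psi_2\,dz ,
\]
and the Cauchy-Schwarz inequality gives $\langle|{\bm I}|\rangle\le\sqrt{2NH}$.

Let $f(x,y)$ be independent of time, with $|f|\le1$ and $|\nabla_\parallel f|\le1/r$. Integration by parts gives
\begin{eqnarray}
|\langle fT\rangle|&\le&\epsilon+Ht/r,
\label{weakT}\\
|\langle f(\rho-N)\rangle|&\le&\epsilon'+\sqrt{2NH}\,t/r,
\label{weakrho}
\end{eqnarray}
where $\epsilon'=\langle|\rho-N|\rangle_{t=0}$. `Weak noise' means that $\epsilon$, $\epsilon'$, and the changes of $H$ and $N$ caused by the noise are small.

\subsection*{Landau inequality on a line}

Let $0<\eta<1$ and $0\le c\le\sqrt\eta$, and let
\begin{equation}
\lambda\ge\lambda_0\equiv c^2\left(\frac1\eta-\frac12\right)-(\gamma-1)\eta .
\label{lambda}
\end{equation}
We show that, on any line parallel to $z$ on which $n_1\ge\eta$,
\begin{equation}
c\,|T-\Theta|\le e+\lambda\rho .
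\label{Landau}
\end{equation}
This extends the scalar inequality of Ref.~\cite{BGS} to two components.

Put $\theta=\arg\Psi_1$, $a=1-n_1$, and $s=c^2/n_1\le1$. Then
\[
j_z-\partial_z\theta=-a\,\partial_z\theta+{\rm Im}\,\Psi_2^*\partial_z\Psi_2 .
\]
Applying $2AB\le A^2+B^2$ to each term, we obtain
\[
c\,|j_z-\partial_z\theta|\le\tfrac12\sum_j|\partial_z\Psi_j|^2+\tfrac12sa^2+\tfrac12c^2n_2 .
\]
The last two terms are controlled by the identity
\begin{eqnarray*}
&&U+\lambda n_2-\tfrac12sa^2-\tfrac12c^2n_2\\
&&\quad=\tfrac12(1-s)(n_2-a)^2+\tfrac12sn_2^2\\
&&\qquad+\left[\lambda-c^2\left(\frac1{n_1}-\frac12\right)+(\gamma-1)n_1\right]n_2 .
\end{eqnarray*}
The bracket increases with $n_1$ and is nonnegative at $n_1=\eta$. Thus $c|j_z-\partial_z\theta|\le{\cal E}+\lambda n_2$, and integration proves Eq.~\eqref{Landau}.

\subsection*{Shape of the tachyon potential}

The infimum defining $V$ is taken over finite-energy profiles that equal $(e^{i\theta_\pm},0)$ outside a bounded interval. Set $P=T-(\theta_+-\theta_-)$ modulo $2\pi$. A phase ramp of length $Z$ at $n_1=1$, appended to a profile, changes $T$ and $\theta_+$ by the same amount at a cost $O(1/Z)$. Hence $V(T)=W(T-\Delta\Theta)$, where $W(P)$ is the infimum at given $P$ with free end phases. The function $W$ is $2\pi$-periodic, is even by complex conjugation, and has $W(0)=0$.

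To see that there are no other zeros, take $\eta=3/4$ and a value $c>0$ with $\lambda_0\le0$. If $n_1\ge3/4$ on the whole profile, Eq.~\eqref{Landau} applies with $\lambda=1-\nu$. Otherwise $|\Psi_1|$ crosses the interval $(\sqrt3/2,1)$ twice, and
\[
e\ge e_0\equiv2\int_{\sqrt3/2}^1\sqrt{2\min_{n_2\ge0}U(b^2,n_2)}\;db>0 .
\]
Therefore $W(P)\ge\min(c|P|,e_0)$ for $|P|\le\pi$.

For concavity we use the reflection argument applied to the scalar equation in Ref.~\cite{BGS}. Let $0<P<2\pi$ and $0\le h\le\min(P,2\pi-P)$. Take a profile with this $P$, and write $w$ for its value of $e+(1-\nu)\rho$. We claim that
\begin{equation}
W(P-h)+W(P+h)\le2w .
\label{concave}
\end{equation}
If $\Psi_1$ has a zero, rotating its phase on one side of the zero produces any value of $P$ at the same cost, and the claim follows.

Otherwise, the real number $\tilde P=\int(j_z-\partial_z\theta)\,dz$ equals $P$ modulo $2\pi$, so $|\tilde P|\ge h$. By continuity, some point $z_0$ splits this integral into the parts $(\tilde P\pm h)/2$. Extend each half of the profile by
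\[
\Psi_j(z)=e^{2i\arg\Psi_j(z_0)}\,\Psi_j^*(2z_0-z),
\]
using any phase if $\Psi_2(z_0)=0$. The extension is continuous and reproduces the energy density, $j_z$, and $\partial_z\theta$ at mirror points. The two new profiles have momenta $\tilde P\pm h$ and total cost $2w$, which proves Eq.~\eqref{concave}. Taking the infimum over $w$ shows that $W$ is midpoint concave on $[0,2\pi]$. Since it is bounded, it is concave.

\subsection*{Threshold for complete annihilation}

Fix $t$, and let $d(x,y)$ be the distance to the shadow, with $d=\infty$ if the shadow is empty. Let $F(r,t)$ be the area fraction on which $d\ge r$. Define
\[
f={\rm sgn}(\Theta)\min(1,d/r)
\]
outside the shadow, with ${\rm sgn}\,0=1$, and put $f=0$ on it. Because $\Theta$ is locally constant outside the shadow, $f$ is continuous and $|\nabla_\parallel f|\le1/r$.

Multiply Eq.~\eqref{Landau} by $|f|$ and average. Using $|\Theta|\ge\theta_*$ and $e\ge0$, we get
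\[
c\theta_*\langle|f|\rangle-c\langle fT\rangle\le H+\lambda\langle|f|\rho\rangle .
\]
Now apply Eq.~\eqref{weakT} to $f$ and Eq.~\eqref{weakrho} to $|f|$. Since $F\le\langle|f|\rangle$, whenever $E\equiv c\theta_*-\lambda N>0$ we have
\begin{equation}
E\,F(r,t)\le H+c\epsilon+|\lambda|\epsilon'+Bt/r ,
\label{F}
\end{equation}
where $B=cH+|\lambda|\sqrt{2NH}$.

With $\lambda=\lambda_0$ and $\eta\to1$, the maximum of $E$ over $c$ tends to
\begin{equation}
(\gamma-1)N+\max_{0\le c\le1}\left(c\theta_*-\tfrac12c^2N\right)=E_{\rm L}.
\label{ELmax}
\end{equation}
If $H<E_{\rm L}$, we can therefore choose $\eta<1$ and $c$ such that $G=E-H-c\epsilon-|\lambda|\epsilon'$ is positive for weak noise. Putting $r=vt$ with $v=2B/G$ in Eq.~\eqref{F} gives $1-F\ge f_0=G/2E$. This proves the first main result.

For $\gamma=2$ and $\Delta\Theta=\pi$, the choice $\eta=3/4$, $c=\sqrt3/2$, $\lambda=0$ satisfies Eq.~\eqref{lambda}. With $H\le4/3$ and negligible noise, Eq.~\eqref{F} gives $F\le0.491+0.425\,t/r$. This is below $3/4$ at $r=1.7\,t$.

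For the converse, choose an allowed $\Theta$ with $|\Theta|=\theta_*$. We build a planar state with $T=0$ from pieces with disjoint supports. Below, $u$ is a smooth bump with $\int u^2=1$, and $Z\to\infty$.

(i) A packet $\Psi_2=\sqrt{N/Z}\,u(z/Z)e^{\pm icz}$ on the background $n_1=1$ contributes $\pm cN$ to $T-\Theta$. Its energy is $(\gamma-1)N+c^2N/2+o(1)$.

(ii) A sound pulse with $n_1-1=\pm\partial_z\theta=\sqrt{q/Z}\,u(z/Z)$ contributes $\pm q$ to $T-\Theta$. Its energy is $q+o(1)$.

(iii) A long phase ramp brings the total phase change to $\Theta$. It leaves $T-\Theta$ unchanged and costs $o(1)$.

Take the signs opposite to that of $\Theta$, with $c$ the maximizer in Eq.~\eqref{ELmax} and $q=\theta_*-cN$. Then $T=0$, the energy is $E_{\rm L}+o(1)$, and $n_1\to1$ uniformly. Two further pulses of opposite momenta raise the energy to any $H>E_{\rm L}$. A broad shallow change of $n_1$ adjusts the number of $\Psi_1$ atoms at a cost $o(1)$.

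\subsection*{Energy of a brane pair}

The energy of a pair does not depend on $\Delta\Theta$, so real trial profiles with a node suffice. Each of the following families covers all values of $N$, with $N=0$ as a limit in family (d).

(a) The dark-bright profile \cite{Busch}
\[
\Psi_1=\tanh kz,\qquad\Psi_2=\sqrt{1-k^2}\,{\rm sech}\,kz,
\]
with $0<k\le1$, has $N=2(1-k^2)/k$ and
\[
H=k+\tfrac13k^3+\tfrac13(\gamma-1)N .
\]
For $\theta_*\ge2$, the choice $c=k$ in Eq.~\eqref{ELmax} gives
\[
E_{\rm L}\ge k+k^3+(\gamma-1)N>H .
\]
This proves the statement about the window \eqref{window}.

(b) At $\gamma=3$ the energy of real profiles decouples \cite{Malomed}:
\[
{\cal E}=\tfrac14\sum_\pm\left[(\partial_zA_\pm)^2+(1-A_\pm^2)^2\right],
\]
where $A_\pm=\Psi_1\pm\Psi_2$. The profile $A_\pm=\tanh(z\pm b)$ has $H=4/3$ for every $b\ge0$, while $N$ runs from $0$ to $\infty$. Since $U$ increases with $\gamma$, we have $H\le4/3$ for $\gamma\le3$.

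(c) Let $(|\Psi_1|,\Psi_2)$ equal $(\tanh(|z|-b),0)$ for $|z|>b$ and $(0,\tanh(b-|z|))$ for $|z|<b$. Then $n_1n_2=0$ and $N=2(b-\tanh b)$. For every $\gamma$,
\[
H\le4\int_0^\infty{\rm sech}^4z\,dz=\frac83 .
\]

(d) Let $\Psi_1=\sin\vartheta$ and $\Psi_2=\cos\vartheta$, with $\vartheta(0)=0$ and
\[
\partial_z\vartheta=\cos\vartheta\sqrt{b^2+\kappa^2\sin^2\vartheta},\qquad b>0 .
\]
This is the soliton profile of an easy-axis ferromagnet \cite{Kosevich}. Changing the variable to $\sin\vartheta$ gives
\[
N=\frac2\kappa\,{\rm arcsinh}\frac\kappa b\le\frac2b,\qquad
H=\sqrt{b^2+\kappa^2}\le\kappa+\frac2N .
\]
Families (b), (c), and (d) prove Eq.~\eqref{Hbounds}.

It remains to show that the constant $2$ in Eq.~\eqref{window} is optimal. For any pair, write $|\Psi_1|=\sqrt n\sin\vartheta$ and $|\Psi_2|=\sqrt n\cos\vartheta$, and let $n_{\min}$ be the infimum of $n$. The inequality ${\cal E}\ge|1-n|\,|\partial_z\sqrt n|$ shows that $n_{\min}\to1$ as $H\to0$. Because $\sin\vartheta$ goes from $1$ to $0$ and back,
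\[
2n_{\min}\le\int n\cos\vartheta\,|\partial_z\vartheta|\,dz\le\sqrt{2HN}.
\]
Let $N\to\infty$ with $(\gamma-1)N^2\to0$, so that $NE_{\rm L}\to\theta_*^2/2$. If $H\le E_{\rm L}$ along such a sequence, then $n_{\min}\to1$ and $2\le\theta_*^2/2$. For $\theta_*<2$, every pair thus eventually has $H>E_{\rm L}$.

\subsection*{Magnetization and kink density}

For $\eta=3/4$ and all $n>0$,
\[
\left|\frac1{\max(n,\eta)}-1\right|\le\frac{|1-n|}{\sqrt{\eta n}} .
\]
Since $j_z^2\le n\sum_j|\partial_z\Psi_j|^2$, we also have
\[
\frac{|j_z|\,|1-n|}{\sqrt n}\le\frac{j_z^2}{2n}+\frac{(1-n)^2}2\le{\cal E}.
\]
Together these give $|\phi-T|\le2e/\sqrt3$. Conservation of $\langle T\rangle$ then proves Eq.~\eqref{M}. It follows that $|\langle\chi\rangle|\le M+\delta$, which is Eq.~\eqref{lever} for a two-valued pattern.

To prove Eq.~\eqref{kink}, write $T=T_0-\nabla_\parallel\cdot{\bm Y}$, where $T_0$ is the initial field and ${\bm Y}=\int_0^t{\bm J}\,dt'$. Then $\langle|{\bm Y}|\rangle\le Q$. Let ${\cal A}_r$ denote the average over a disk of radius $r$. The mean of $|x|$ over this disk is $4r/3\pi$, so isotropy gives
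\[
\langle|\chi-{\cal A}_r\chi|\rangle\le\frac{4r}{3\pi}\langle|\nabla_\parallel\chi|\rangle=\frac83\,r\,l_{\rm 2D}.
\]
Next, $\oint|\hat{\bm n}\cdot{\bm a}|\,ds=4r|{\bm a}|$ on the circle for any constant vector ${\bm a}$. The divergence theorem therefore gives
\[
\langle|{\cal A}_r\nabla_\parallel\cdot{\bm Y}|\rangle\le\frac{4Q}{\pi r}.
\]
Averaging does not increase $\langle|\cdot|\rangle$, and $\langle|\chi-T|\rangle+\langle|T_0|\rangle\le\delta+M$. Since $|\chi|\ge\theta_*$ everywhere, the triangle inequality yields
\[
\theta_*\le\frac83\,r\,l_{\rm 2D}+\delta+M+\frac{4Q}{\pi r}.
\]
Minimizing over $r$ gives $D^2\le128\,l_{\rm 2D}Q/3\pi$, the first part of Eq.~\eqref{kink}.

The constant in this interpolation is close to optimal. Stripes $T=\chi=\pm\pi$ of width $b$, with $T_0=0$, admit $\langle|{\bm Y}|\rangle=\pi b/4$. They give $l_{\rm 2D}\langle|{\bm Y}|\rangle=0.785$, against the bound $3\pi^3/128=0.727$ at $D=\pi$.

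For the second part of Eq.~\eqref{kink}, compare $\chi$ with its translates over one period cell. The mean displacement is $L/4$ in each direction, so
\begin{eqnarray*}
D&\le&\langle|\chi|\rangle-|\langle\chi\rangle|\le\langle|\chi-\langle\chi\rangle|\rangle\\
&\le&\frac L4\langle|\partial_x\chi|+|\partial_y\chi|\rangle\le\frac{\pi L}{\sqrt2}\,l_{\rm 2D}.
\end{eqnarray*}

Finally, assume that $D\ge D_0$ and $\langle|{\bm J}|\rangle\le Kl_{\rm 2D}$ for $t_0\le t'\le t_0+t$. Put $C=3\pi D_0^2/128$, $Q_0=Q(t_0)$, and $\Lambda(t)=\int_{t_0}^{t_0+t}l_{\rm 2D}\,dt'$. Then $Q\le Q_0+K\Lambda$, and Eq.~\eqref{kink} gives $(Q_0+K\Lambda)\,d\Lambda/dt\ge C$. Integration yields
\[
\frac\Lambda t\ge\frac{\sqrt{Q_0^2+2CKt}-Q_0}{Kt},
\]
which is Eq.~\eqref{half}.

\end{document}
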